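# Amoeba-absoluteness and translates of the generic open set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Brendle's theorem that $\Sigma^1_4$-Amoeba-absoluteness makes $\omega_1$ inaccessible to reals and gives all $\Sigma^1_3$-sets Lebesgue measurability and the Baire property. The main observation is that each translate of the generic open set contains all but countably many ground model reals.

## Introduction

This note concerns the effect of absoluteness for Amoeba forcing on the third level of the projective hierarchy. The conditions of the *Amoeba order* $\mathbb A$ are the open sets $p\subseteq 2^\omega$ with $\mu(p)<\frac12$, and $q\le p$ means $q\supseteq p$.

**Definition** (Judah [Ju]). The universe $V$ is *$\Sigma^1_n$-$\mathbb A$-absolute* if forcing with $\mathbb A$ changes the truth value of no $\Sigma^1_n$-sentence with parameters in $V$.

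Answering a question of Judah, Brendle [Br, Theorems 4 and 5] proved that if $V$ is $\Sigma^1_4$-$\mathbb A$-absolute, then

1. $\omega_1^{L[a]}<\omega_1^V$ for every real $a$, and
2. every $\Sigma^1_3$-set is measurable and has the Baire property.

His proof of (1) finds a Cohen real in the Amoeba extension and builds null sets from it by a coding due to Cichoń and Pawlikowski [CP]. The hypothesis of their theorem is verified either through two auxiliary presentations of $\mathbb A$ or through a caliber property. The passage to (2), due to Judah, relies on the $\Sigma^1_3$-correctness theorem for Souslin forcing, which [Br] quotes from [Ju].

We simplify both steps. For (1) we translate the generic open set itself. No Cohen real, coding or auxiliary order is needed, and the combinatorics reduces to taking the kernel of a linear map (§ 1). For (2) we show that each new element of a $\Sigma^1_3$-set lies in an old analytic subset of it (§ 2). This removes the correctness theorem and the intermediate random and Cohen extensions, and handles measure and category together. The characterizations of $\Sigma^1_2$-measurability used in [Br] are also unnecessary. Statements (1) and (2) are Theorems 2 and 3 below.

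**Notation.** Reals are elements of $2^\omega$, viewed as a vector space over $\mathbb F_2$, and $Q$ is the countable subspace of eventually zero sequences. The null and meager ideals are $\mathcal L$ and $\mathcal B$. The Borel set with code $c$ is $\hat c$. Borel and analytic sets are reinterpreted in larger models through their codes. A real is *random over* $M$ if it avoids all Borel null sets coded in $M$.

An open set $p$ is coded by the real $\{\sigma\in2^{<\omega};\ [\sigma]\subseteq p\}$. With this coding $\mathbb A$, its order, and its compatibility relation $\mu(p\cup q)<\frac12$ are arithmetical. Throughout, $G$ is $\mathbb A$-generic over $V$ and $U=\bigcup G$. Every compact subset of $U$ is covered by one member of $G$, so $\mu(U)\le\frac12$. Names are written $\breve z$, $\breve U$, and so on.

Besides basic forcing and constructibility we use only the following textbook facts (see, e.g., [Je]).

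- $\mathbb A$ is ccc.
- Shoenfield's theorem: $\Sigma^1_2$- and $\Pi^1_2$-formulas are absolute between transitive models of ZFC containing all ordinals.
- The relation $c\in L[b]$ is $\Sigma^1_2$. The statement "$c$ codes a Borel null (meager) set" is $\Pi^1_1$, and so are $x\in\hat c$ and $x\notin\hat c$ for Borel codes $c$.
- Analytic sets are measurable and have the Baire property.
- The zero-one law: a Borel set invariant under translation by $Q$ has measure $0$ or $1$.

## § 1. The combinatorial step

We begin by covering $2^\omega$ with finitely many translates of a small clopen set.

**Lemma 1.** *Let $Y\subseteq2^\omega$ be infinite and $k\in\omega$. There are $F\subseteq Y$ of size $2^k$ and a clopen set $C$ of measure $2^{-k}$ such that every real $z$, in any extension of $V$, satisfies $z+x\in C$ for some $x\in F$.*

*Proof.* Finite-dimensional spaces over $\mathbb F_2$ are finite, so $Y$ has a linearly independent subset $F$ of size $2^k$. There are only finitely many nontrivial linear combinations of $F$, so for some $n$ the restrictions $x{\restriction}n$ ($x\in F$) are still independent. Hence some linear map $\pi:2^\omega\to\mathbb F_2^k$, depending only on the first $n$ coordinates, sends $F$ onto $\mathbb F_2^k$. Its kernel $C$ is a clopen subgroup of index $2^k$. Given $z$, take $x\in F$ with $\pi(x)=\pi(z)$. ∎

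**Theorem 1.** *For every real $z\in V[G]$, the set $\{x\in2^\omega\cap V;\ z+x\notin U\}$ is countable.*

*Proof.* Work in $V$ and fix a name $\breve z$ for a real. Let $E$ be the set of those $x$ for which some condition $p_x$ forces $\breve z+x\notin\breve U$. It is enough to show that $E$ is countable.

For each $x\in E$ choose $k\in\omega$ and a clopen set $D\subseteq p_x$ with
$$\mu(p_x)+2\cdot2^{-k}<\tfrac12\qquad\text{and}\qquad\mu(p_x\setminus D)<4^{-k}.$$
If $E$ is uncountable, the same pair $(k,D)$ is chosen for all $x$ in some infinite $Y\subseteq E$. Take $F$ and $C$ from Lemma 1, and put $q=C\cup\bigcup_{x\in F}p_x$. Then
$$\mu(q)\le2^{-k}+\mu(D)+2^k\cdot4^{-k}<\tfrac12,$$
so $q$ is a condition extending $p_x$ for every $x\in F$. But $q$ forces $C\subseteq\breve U$, and therefore forces that $\breve z+x\in\breve U$ for some $x\in F$. This is a contradiction. ∎

In $V[G]$ define
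$$N=\bigcap_{t\in Q}(U+t).$$
This set is $Q$-invariant and has measure at most $\frac12$, so it is null.

**Corollary 1.** *For every real $z\in V[G]$, the set $\{x\in2^\omega\cap V;\ z\notin N+x\}$ is countable.*

*Proof.* If $z\notin N+x$, then $(z+t)+x\notin U$ for some $t\in Q$. Apply Theorem 1 to the countably many reals $z+t$. ∎

Thus the translates of one null set form a family of the kind constructed in [Br, Theorem 2].

The idea of covering the reals by translates of a generic null set along an uncountable ground model set comes from Carlson's work on the dual Borel conjecture [Ca], where the null set is obtained from a Cohen real. Covering lemmas like Lemma 1 go back to Lorentz [Lo], and the linear proof above is the parity check construction of Hamming codes [Ha]. Amalgamating conditions that are close in measure is the idea behind the caliber arguments of Truss [Tr]; see also the end of [Br, § 1]. The saving here comes from putting the covering set $C$ directly into the amalgamated condition.

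## § 2. The projective step

We need two lemmas, neither of which assumes $\Sigma^1_4$-absoluteness. The first is classical and is used without proof in [Br]. We prove it to keep this note self-contained. Its category half, needed only for the Baire property, is a form of the argument of Bartoszyński [Ba] and Raisonnier–Stern [RS].

**Lemma 2.** *Let $\mathcal I$ be $\mathcal L$ or $\mathcal B$. In $V[G]$, the union of all Borel sets in $\mathcal I$ coded in $V$ belongs to $\mathcal I$.*

*Proof. Measure.* If $B$ is a Borel null set coded in $V$ and $t\in Q$, the conditions covering $B+t$ are dense. Hence $B\subseteq N$.

*Category.* In $V$, enumerate $2^{<\omega}$ as $\langle\sigma_n;\ n\ge1\rangle$. An *$n$-guess* is a sequence $g=\langle g_i;\ i<2^n\rangle$ of nonempty finite partial functions from $\omega\setminus|\sigma_n|$ to $2$, each with domain entirely below that of the next. Choose clopen sets $C_{n,g}$ of measure $2^{-n}$, one for each $n$ and each $n$-guess $g$, depending on pairwise disjoint sets of coordinates.

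Work in $V[G]$ and fix $n$. Since $1-(1-2^{-n})^{2^n}>\frac12$, fewer than $2^n$ of the $n$-guesses $g$ satisfy $C_{n,g}\subseteq U$. List these as $g^0,g^1,\dots$, taking for $g^i$ a guess not yet listed whose $i$-th term has the least possible last coordinate. For $i<j$ we then have
$$\max\operatorname{dom}g^i_i\le\max\operatorname{dom}g^j_i<\min\operatorname{dom}g^j_j .$$
So some $\tau_n\in2^{<\omega}$ extends $\sigma_n$ and all the $g^i_i$. The set $W=\bigcap_m\bigcup_{n>m}[\tau_n]$ is a dense $G_\delta$. It suffices to show that $W\subseteq O$ for each dense open set $O$ coded in $V$.

For every $\ell$ there is a nonempty finite partial function on $\omega\setminus\ell$ all of whose extensions in $2^\omega$ lie in $O$: treat the $2^\ell$ possible initial segments in turn. So in $V$ we can choose, for each $n$, an $n$-guess $h(n)$ consisting of such functions. Since $\sum_n2^{-n}$ converges, every condition has an extension covering $C_{n,h(n)}$ for all large $n$. By genericity $U$ does so too. Thus $[\tau_n]\subseteq O$ for all large $n$, and $W\subseteq O$. ∎

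The second lemma takes the place of Judah's correctness theorem. It combines two familiar devices: restricting a generic filter to an inner model, as in Judah–Shelah [JS], and describing a set through generic filters for an order with only countably many relevant dense sets, as in Solovay [So].

**Lemma 3.** *Assume that, in $V$, $2^\omega\cap L[a]$ is countable for every real $a$. Let $\phi(x)$ be a $\Sigma^1_3$-formula with parameters in $V$, and suppose $V[G]\models\phi(r)$. Then there is an analytic set $S$ coded in $V$ such that $V[G]\models r\in S$ and $V\models\forall x\in S\ \phi(x)$.*

*Proof.* Write $\phi(x)$ as $\exists y\,\psi(x,y)$ with $\psi$ in $\Pi^1_2$, and take $s$ with $V[G]\models\psi(r,s)$. Choose names $\breve r,\breve s$ specified by maximal antichains deciding each digit. These antichains are countable, so one real $a\in V$ codes both names and the parameters of $\psi$. Put $M=L[a]$ and $\mathbb P=\mathbb A\cap M=\mathbb A^M$.

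The set $G\cap M$ is a filter on $\mathbb P$, being closed under finite unions. It is generic over $M$. Indeed, a maximal antichain of $\mathbb P$ in $M$ is countable in $M$, so its maximality is a $\Pi^1_1$-statement; it is therefore maximal in $\mathbb A$ and meets $G$. The filter $G\cap M$ evaluates our names as $r$ and $s$, and $M[G\cap M]\models\psi(r,s)$ by Shoenfield's theorem. Fix $p\in G\cap M$ forcing $\psi(\breve r,\breve s)$ over $M$, and let
$$S=\{\breve r[H];\ H\text{ is }\mathbb P\text{-generic over }M\text{ and }p\in H\}.$$

By assumption $\mathbb P$ is countable in $V$. So is the family of its subsets in $M$: if the real $b$ codes $a$ and an enumeration of $\mathbb P$, each such subset is coded by a real of $L[b]$. Hence the filters $H$ in the definition of $S$ form a Borel subset of $2^{\mathbb P}$, on which $H\mapsto\breve r[H]$ is continuous. This gives an analytic code for $S$ in $V$. The code describes the displayed set in $V[G]$ as well, since the list of dense sets to be met is unchanged.

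In $V[G]$, the filter $G\cap M$ witnesses $r\in S$. In $V$, every $H$ as above satisfies $M[H]\models\psi(\breve r[H],\breve s[H])$. By Shoenfield's theorem $V$ satisfies the same formula, and so $V\models\phi(\breve r[H])$. ∎

**Theorem 2** (Brendle). *If $V$ is $\Sigma^1_4$-$\mathbb A$-absolute, then for every real $a$ the set $2^\omega\cap L[a]$ is countable; equivalently, $\omega_1^{L[a]}<\omega_1^V$.*

**Theorem 3** (Brendle, Judah). *If $V$ is $\Sigma^1_4$-$\mathbb A$-absolute, then every $\Sigma^1_3$-set, with arbitrary real parameters, is Lebesgue measurable and has the Baire property.*

Absoluteness is applied in the same way as in the earlier proofs. For Theorem 2 a $\Pi^1_4$-statement about generic reals is carried up to $V[G]$, as in [BJS, 2.6] and [Br]. For Theorem 3 the smallness of a $\Sigma^1_3$-set is carried down to $V$, as in Judah's argument reproduced in [Br].

*Proof of Theorem 2.* Let $R(b)$ say that there is a random real over $L[b]$:
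$$\exists z\,\forall c\ \big(c\in L[b]\ \wedge\ c\text{ codes a Borel null set}\ \rightarrow\ z\notin\hat c\big).$$
This is a $\Sigma^1_3$-formula. For each real $b\in V$ it holds in $V[G]$ by Lemma 2, and hence in $V$. So the $\Pi^1_4$-sentence $\forall b\,R(b)$ holds in $V$, and hence in $V[G]$.

Given a real $a\in V$, let $b\in V[G]$ code $a$ and $U$, and let $z\in V[G]$ be random over $L[b]$. For every real $x\in L[a]$ the null set $N+x$ is coded in $L[b]$, so $z\notin N+x$. By Corollary 1, $2^\omega\cap L[a]$ is countable in $V[G]$. Since $\mathbb A$ is ccc, it is countable in $V$. ∎

*Proof of Theorem 3.* Let $\mathcal I$ be $\mathcal L$ or $\mathcal B$, and let $A$ be a $\Sigma^1_3$-set in $V$. Take a maximal disjoint family of Borel subsets of $A$ that are not in $\mathcal I$. The family is countable, so its union $B$ is Borel, and $A\setminus B$ is defined by a $\Sigma^1_3$-formula $\phi$. We must show that $A\setminus B\in\mathcal I$.

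By maximality every Borel subset of $A\setminus B$ is in $\mathcal I$. Since analytic sets are measurable and have the Baire property, every analytic $S\subseteq A\setminus B$ is then contained in a Borel set in $\mathcal I$. This last inclusion is $\Pi^1_1$, so it persists in $V[G]$.

By Theorem 2 and Lemma 3, every real satisfying $\phi$ in $V[G]$ therefore lies in a Borel set in $\mathcal I$ coded in $V$. By Lemma 2, $V[G]$ satisfies
$$\exists c\ \big(c\text{ codes a Borel set in }\mathcal I\ \wedge\ \forall x\,(\phi(x)\rightarrow x\in\hat c)\big).$$
This sentence is $\Sigma^1_4$ with parameters in $V$. So it holds in $V$, where it says that $A\setminus B\in\mathcal I$. ∎
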